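\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\RR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Strip}{\mathsf{Strip}}

\title{A short proof for distinct distances between a line and strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Sheffer bounded from below the number of distances between $m$ well-spaced points on a line and $n$ well-spaced points in a strip. We give a short proof of their theorem. Sliding the points of the strip parallel to the line reduces their geometric analysis to the fact that a monotone curve meets few cells of a grid. The same slide lets us do without the Sharir--Zahl incidence bound, and it gives a stronger result: for $m = n$, the bound rises from $n^{22/15 - \eps}$ to $n^{3/2}$.
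\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Erd\H{o}s \cite{Erd46} asked how few distinct distances $n$ points in the plane can determine, and Guth and Katz \cite{GK15} found the answer up to a factor of $\sqrt{\log n}$. A bipartite version, due to Purdy (see \cite[Section 5.5]{BMP05}), is much less well understood. Let $\abs{ap}$ be the distance from $a$ to $p$, and put
\[\Delta(\cP_1, \cP_2) = \{\abs{ap} \mid a \in \cP_1, \, p \in \cP_2\}.\]
Purdy's problem is to bound $\abs{\Delta(\cP_1, \cP_2)}$ from below when $\cP_1$ and $\cP_2$ lie on two lines that are neither parallel nor orthogonal. With $\abs{\cP_1} = m$ and $\abs{\cP_2} = n$, the following bounds are known.
\begin{itemize}
    \item For $m = n$, Elekes and R\'onyai \cite{ER00} obtained $\omega(n)$, and Elekes \cite{Ele99} obtained $\Omega(n^{5/4})$.
    \item Sharir, Sheffer, and Solymosi \cite{SSS13} obtained $\Omega(\min\{m^{2/3}n^{2/3}, m^2, n^2\})$.
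    \item Solymosi and Zahl \cite{SZ24} obtained $\Omega(\min\{m^{3/4}n^{3/4}, m^2, n^2\})$.
\end{itemize}
The last two proofs read an equality $\abs{ap} = \abs{bq}$ as an incidence between a point given by $(a, b)$ and a curve given by $(p, q)$. The gain in \cite{SZ24} comes from \emph{proximity}: many such equalities have $a$ near $b$ and $p$ near $q$, and these involve only a small share of the points and curves.

\subsection{The problem and main result}

Das and Sheffer \cite{DS25} thickened the second line. Let $\Strip_w(\gamma)$ consist of the points within distance $w$ of some point of a curve $\gamma$, and call a set \emph{$u$-spaced} if no two of its points are closer than $u$.

\begin{theorem}[Das--Sheffer] \label{thm:ds}
    Let $u, w, \eps > 0$, and let the lines $\ell_1$ and $\ell_2$ be neither parallel nor orthogonal. If $\cP_1$ is a $u$-spaced set of $m$ points on $\ell_1$ and $\cP_2$ is a $u$-spaced set of $n$ points in $\Strip_w(\ell_2)$, then
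    \begin{equation} \label{eqn:ds}
        \abs{\Delta(\cP_1, \cP_2)} = \Omega(\min\{m^{14/15}n^{8/15 - \eps}, m^{3/4}n^{3/4}, m^2, n^2\}).
    \end{equation}
    The constant depends only on $u$, $w$, $\eps$, and the angle between the lines.
\end{theorem}

Their proof adds proximity to an argument of Bruner and Sharir \cite{BS18}, and it has three parts. The first arranges a constant fraction of the pairs at each distance into a monotone list, using separate estimates for `short,' `steep,' and `shallow' pairs. The second compares the distance energy with a proximity-restricted energy. The third applies the incidence bound of Sharir and Zahl \cite{SZ17}, which rests on cutting algebraic curves into pseudo-segments, and ends with four cases.

We replace the first part with one identity and the second with the pigeonhole principle. In place of the Sharir--Zahl bound we use two classical tools, the planar cutting lemma and the Pach--Sharir bound. The resulting estimate is stronger.

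\begin{theorem} \label{thm:main}
    Under the hypotheses of Theorem \ref{thm:ds},
    \[\abs{\Delta(\cP_1, \cP_2)} = \Omega(\min\{mn^{1/2}, m^{3/4}n^{3/4}, m^2, n^2\}).\]
    The constant depends only on $u$, $w$, and the angle between the lines.
\end{theorem}

This implies Theorem \ref{thm:ds} for all $m$ and $n$, because
\[mn^{1/2} = (m^2)^{1/16}(m^{14/15}n^{8/15})^{15/16} \geq \min\{m^2, m^{14/15}n^{8/15}\}.\]
For $m \geq n$, Theorem \ref{thm:main} matches the Solymosi--Zahl bound for two lines.

\subsection{A statement for nonlinear strips}

Das and Sheffer also treat curved strips. They call a function $f : \RR \to \RR$ \emph{$k$-nice} if, for each $\delta \geq 0$ and each choice of sign, $[-\delta, \delta]$ splits into $k$ sets on each of which $f(y) \pm \sqrt{\delta^2 - y^2}$ is monotone. (Monotonicity is never required to be strict.) We recover this result as well, although here we do use the Sharir--Zahl bound.

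\begin{theorem}[Das--Sheffer] \label{thm:curves}
    Let $u, w, s, \eps > 0$, and let $f$ be $s$-Lipschitz and $k$-nice. Let $\cP_1$ be a $u$-spaced set of $m$ points on the $x$-axis, and let $\cP_2$ be a $u$-spaced set of $n$ points in $\Strip_w(\{(f(y), y) \mid y \in \RR\})$ with distinct $x$-coordinates. Then \eqref{eqn:ds} holds, with a constant depending only on $u$, $w$, $s$, $k$, and $\eps$.
\end{theorem}

\subsection{Overview}

We begin with a setup common to all three theorems. For Theorems \ref{thm:ds} and \ref{thm:main}, choose coordinates in which $\ell_1$ is the $x$-axis and $\ell_2$ is the line $x = cy$, with $c \neq 0$, and put $f(y) = cy$. This function is $s$-Lipschitz with $s = \abs{c}$. It is $k$-nice with $k = 2$, since $cy \pm \sqrt{\delta^2 - y^2}$ is concave or convex.

We regard $\cP_1$ as a set of real numbers. For $p = (p_x, p_y) \in \cP_2$, let
\[e_p = p_x - f(p_y)\]
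be the \emph{horizontal} offset of $p$ from the central curve. Some point $(f(y), y)$ is within $w$ of $p$, so
\[\abs{e_p} \leq \abs{p_x - f(y)} + \abs{f(y) - f(p_y)} \leq W, \quad \text{where } W = (1 + s)w.\]
For $a \in \cP_1$, put $I_a = [a - W, a + W]$. We may assume the following.
\begin{enumerate}[(i)]
    \item \label{item:disjoint} The intervals $I_a$ are pairwise disjoint.
    \item \label{item:distinct} Any two distinct points $p, q \in \cP_2$ have $p_x \neq q_x$ and $\abs{p_y} \neq \abs{q_y}$.
\end{enumerate}
Indeed, a segment of bounded length contains $O(1)$ points of a $u$-spaced set. Each horizontal line meets the strip within such a segment. So does each vertical line when $f(y) = cy$, while in Theorem \ref{thm:curves} the $x$-coordinates are distinct by hypothesis. Thus each point violates \ref{item:disjoint} or \ref{item:distinct} with only $O(1)$ others, and a greedy selection achieves both conditions while keeping a constant fraction of each set.

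The idea of the proof is that moving $a$ and $p$ horizontally by the same amount does not change $\abs{ap}$. A move by $-e_p$ puts $p$ exactly on the central curve and leaves $a$ inside $I_a$. So we may picture the strip as a curve and the points of $\cP_1$ as disjoint intervals, with no error terms to estimate. Section \ref{sec:main-ingredient} uses this to obtain proximity. Subsections \ref{subsec:lower}--\ref{subsec:final} then prove Theorem \ref{thm:main}, and Subsection \ref{subsec:curves} proves Theorem \ref{thm:curves}. A reader who grants the Sharir--Zahl bound, as \cite{DS25} does, may skip Subsections \ref{subsec:upper} and \ref{subsec:final}: what remains proves both Theorem \ref{thm:ds} and Theorem \ref{thm:curves}.

Several ingredients are borrowed. The hyperbolas are those of \cite{SSS13, BS18, DS25}. Proximity, at the scale that leaves about $mn$ quadruples, is from \cite{SZ24}, and its use for strips is from \cite{DS25}. Counting the grid cells met by a curve is a familiar device for Cartesian products (see, e.g., \cite{SdZ18}). Partitioning a parameter space and applying a weaker incidence bound in each cell is also standard \cite{CEGSW90, AS02, SZ17}. What we add is the horizontal slide and its two uses, in Lemmas \ref{lem:classes} and \ref{lem:upper}.

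\section{The main ingredient for proximity} \label{sec:main-ingredient}

Call a sequence of sets $X_1, \ldots, X_t \subseteq \RR$ \emph{ordered} if, whenever $i < j$, every element of $X_i$ is less than every element of $X_j$.

\begin{claim} \label{claim:grid}
    Let $X_1, \ldots, X_t$ and $Y_1, \ldots, Y_t$ be ordered. The graph of a monotone function, defined on any subset of either axis, meets at most $2t$ of the products $X_i \times Y_j$.
\end{claim}

\begin{proof}
    The graph of an increasing function has no two points $(x, y)$ and $(x', y')$ with $x < x'$ and $y > y'$. Hence the products it meets have distinct values of $i + j$. For a decreasing function, they likewise have distinct values of $i - j$.
\end{proof}

Given a positive integer $t$, cut $\cP_1$ from left to right into consecutive \emph{blocks} $A_1, \ldots, A_t$ of size at most $\lceil m/t \rceil$. Cut $\cP_2$ from bottom to top into consecutive blocks $B_1, \ldots, B_t$ of size at most $\lceil n/t \rceil$. Blocks may be empty.

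\begin{lemma} \label{lem:classes}
    For each $\delta \geq 0$, the pairs $(a, p) \in \cP_1 \times \cP_2$ with $\abs{ap} = \delta$ can be divided into at most $4kt$ classes, so that each class lies in a single product $A_i \times B_j$ and contains at most one pair for each $p$.
\end{lemma}

\begin{proof}
    The equation $\abs{ap} = \delta$ can be rewritten as
    \[a - e_p = f(p_y) \pm \sqrt{\delta^2 - p_y^2}.\]
    Since $f$ is $k$-nice, the point $(a - e_p, p_y)$ therefore lies on one of $2k$ monotone graphs $x = g(y)$, which depend only on $f$ and $\delta$. If $(a, p) \in A_i \times B_j$, this point also lies in $X_i \times Y_j$, where
    \[X_i = \bigcup_{b \in A_i} I_b \quad \text{and} \quad Y_j = \{q_y \mid q \in B_j\}.\]
    These two sequences are ordered, by \ref{item:disjoint} and \ref{item:distinct}. Classify the pairs by the graph (choosing one if several apply) and by $(i, j)$. By Claim \ref{claim:grid}, at most $2k \cdot 2t$ classes occur. Within a class, $p$ determines $a = e_p + g(p_y)$.
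\end{proof}

\section{The proximity argument}

Write $D = \abs{\Delta(\cP_1, \cP_2)}$, and take the number of blocks to be
\[t = \left\lfloor \frac{mn}{8kD} \right\rfloor.\]
Then $D = \Omega(mn/(t + 1))$, so it is enough to bound $t$ from above. Theorems \ref{thm:main} and \ref{thm:curves} follow, respectively, from
\begin{align}
    t &= O(n^{1/2} + m^{1/4}n^{1/4} + n/m + m/n), \label{eqn:goal-line} \\
    t &= O(m^{1/15}n^{7/15 + \eps} + m^{1/4}n^{1/4} + n/m + m/n). \label{eqn:goal-curve}
\end{align}
Both hold if $t < 4n/m$. We therefore assume that $t \geq 4n/m$, and in particular that $t \geq 1$.

Let $\Pi \subseteq \RR^2$ be the set of pairs $(a, b)$ of distinct elements of $\cP_1$ that share a block. Let $\Gamma$ be the set of curves
\[\gamma_{p, q} : \quad (x - p_x)^2 + p_y^2 = (y - q_x)^2 + q_y^2,\]
where $p$ and $q$ are distinct elements of $\cP_2$ that share a block. Thus $(a, b) \in \gamma_{p, q}$ means that $\abs{ap} = \abs{bq}$. Since $\lceil z \rceil - 1 < z$, we have
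\[\abs{\Pi} \leq M := m^2/t \quad \text{and} \quad \abs{\Gamma} \leq N := n^2/t.\]
By \ref{item:distinct}, each $\gamma_{p, q}$ is a nondegenerate hyperbola, and its center $(p_x, q_x)$ determines $(p, q)$. Subtracting the equations of two of these hyperbolas gives the equation of a line, so any two share at most two points. We will compare two bounds on the number of incidences,
\[\cI(\Pi, \Gamma) = \abs{\{(z, \gamma) \in \Pi \times \Gamma \mid z \in \gamma\}}.\]

\subsection{A lower bound} \label{subsec:lower}

\begin{lemma} \label{lem:lower}
    We have $\cI(\Pi, \Gamma) \geq mn/4$.
\end{lemma}

\begin{proof}
    Applying Lemma \ref{lem:classes} to every distance divides the $mn$ pairs of $\cP_1 \times \cP_2$ into at most $4ktD \leq mn/2$ classes. Choose a representative of each class. At least $mn/2$ pairs $(a, p)$ are not representatives. Each of them, together with the representative $(b, q)$ of its class, satisfies $p \neq q$ and $(a, b) \in \gamma_{p, q} \in \Gamma$.

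    If $a = b$, then $a$ is the unique point of the $x$-axis equidistant from $p$ and $q$, as $p_x \neq q_x$. So this happens at most $\abs{\Gamma} \leq n^2/t \leq mn/4$ times. In every other case $(a, b) \in \Pi$, and different pairs $(a, p)$ give different incidences.
\end{proof}

In particular $\Pi$ is nonempty, so $t < m$.

\subsection{An upper bound} \label{subsec:upper}

In this subsection and the next, $f(y) = cy$. Our first tool is the case of three degrees of freedom in \cite{PS98}. It applies to any subset of our hyperbolas, if we treat each branch as a separate curve.

\begin{theorem}[Pach--Sharir] \label{thm:ps}
    Let $\Pi'$ be a finite set of points in the plane, and let $\Gamma'$ be a finite set of simple curves, any two of which share at most two points. Then
    \[\cI(\Pi', \Gamma') = O(\abs{\Pi'}^{3/5}\abs{\Gamma'}^{4/5} + \abs{\Pi'} + \abs{\Gamma'}).\]
\end{theorem}

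The second is the planar cutting lemma, which goes back to \cite{CF90, CEGSW90}; see \cite[Sections 4.5 and 6.5]{Mat02} for a textbook account. The form below is in \cite[Sections 3 and 4]{CGS20}. (It is stated there for covers, which can be shrunk to partitions.) A set $T$ \emph{crosses} a set $\tau$ if it meets $\tau$ but does not contain it.

\begin{theorem}[Cutting lemma] \label{thm:cutting}
    Fix a semialgebraic set $S \subseteq \RR^2 \times \RR^d$, and put $T_z = \{v \in \RR^2 \mid (v, z) \in S\}$. For any finite $Z \subseteq \RR^d$ and any real $r \geq 1$, the plane can be partitioned into $O(r^2)$ cells so that each cell is crossed by $T_z$ for at most $\abs{Z}/r$ elements $z \in Z$. The constant depends only on $S$.
\end{theorem}

Our hyperbolas have three parameters. After the slide they have only two, which is why a cutting of the plane is enough.

\begin{lemma} \label{lem:upper}
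    There is a constant $C$ such that, for all $1 \leq r \leq m/t$,
    \[\cI(\Pi, \Gamma) \leq C(M^{3/5}N^{4/5}r^{-1/5} + Mr + N).\]
\end{lemma}

\begin{proof}
    For $v = (\xi, \zeta) \in \RR^2$, let $H_v$ be the curve
    \[(x - c\xi)^2 + \xi^2 = (y - c\zeta)^2 + \zeta^2.\]
    For $(a, b) \in \Pi$, let $T_{a, b}$ be the set of $v$ for which $H_v$ meets the square $I_a \times I_b$. This is a semialgebraic condition on $(v, a, b)$, depending only on $c$ and $W$. We need two properties of these sets.
    \begin{enumerate}[(1)]
        \item \label{item:slide} \emph{If $(a, b) \in \gamma_{p, q}$, then $(p_y, q_y) \in T_{a, b}$.} Indeed, $(a - e_p, b - e_q)$ lies on $H_{(p_y, q_y)}$ and in $I_a \times I_b$.
        \item \label{item:depth} \emph{Each $v$ lies in $T_{a, b}$ for at most $8m$ pairs $(a, b)$.} Indeed, $H_v$ is a union of four monotone graphs, one in each quadrant around $(c\xi, c\zeta)$. By \ref{item:disjoint} and Claim \ref{claim:grid}, each graph meets at most $2m$ squares.
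    \end{enumerate}

    Apply Theorem \ref{thm:cutting} to the sets $T_{a, b}$ with $(a, b) \in \Pi$. For each cell $\tau$, let
    \[\Pi_\tau = \{(a, b) \in \Pi \mid T_{a, b} \text{ meets } \tau\} \quad \text{and} \quad \Gamma_\tau = \{\gamma_{p, q} \in \Gamma \mid (p_y, q_y) \in \tau\}.\]
    A set that meets $\tau$ either crosses it or contains it. So \ref{item:depth} gives $\abs{\Pi_\tau} \leq M/r + 8m \leq 9M/r$, where we used $r \leq m/t$. The sets $\Gamma_\tau$ partition $\Gamma$, and by \ref{item:slide}, any point of $\Pi$ on a curve of $\Gamma_\tau$ belongs to $\Pi_\tau$. Theorem \ref{thm:ps} now gives
    \[\cI(\Pi, \Gamma) = \sum_\tau \cI(\Pi_\tau, \Gamma_\tau) = O\Big(\sum_\tau \big((M/r)^{3/5}\abs{\Gamma_\tau}^{4/5} + M/r + \abs{\Gamma_\tau}\big)\Big).\]
    There are $O(r^2)$ cells, so $\sum_\tau \abs{\Gamma_\tau}^{4/5} = O(r^{2/5}N^{4/5})$ by H\"older's inequality. The lemma follows.
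\end{proof}

\subsection{Final computations} \label{subsec:final}

Take
\[r = \min\left\{\frac{m}{t}, \frac{nt}{8Cm}\right\}.\]
Recall that $t < m$. So if $r < 1$, then $t < 8Cm/n$ and \eqref{eqn:goal-line} holds. Otherwise Lemma \ref{lem:upper} applies. Since $CMr \leq mn/8$, comparing it with Lemma \ref{lem:lower} gives
\[mn/8 \leq C(M^{3/5}N^{4/5}r^{-1/5} + N).\]
If the second term is the larger, then $t = O(n/m)$. If the first is, then taking fifth powers gives $t^7r = O(mn^3)$. According to the value of $r$, this reads $t^6 = O(n^3)$ or $t^8 = O(m^2n^2)$. This proves \eqref{eqn:goal-line}, and with it Theorems \ref{thm:main} and \ref{thm:ds}. \qed

\subsection{Nonlinear strips} \label{subsec:curves}

Lemma \ref{lem:lower} holds for general $f$. For the upper bound we use the following case of \cite[Theorem 1.3]{SZ17}, in which the curves are irreducible and belong to a three-dimensional family.

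\begin{theorem}[Sharir--Zahl]
    Let $\Pi'$ be a finite set of points, and let $\Gamma'$ be a finite set of hyperbolas of the form $(x - \alpha)^2 - (y - \beta)^2 = \lambda$ with $\lambda \neq 0$. For each $\eta > 0$, with a constant depending only on $\eta$,
    \[\cI(\Pi', \Gamma') = O(\abs{\Pi'}^{6/11}\abs{\Gamma'}^{9/11 + \eta} + \abs{\Pi'}^{2/3}\abs{\Gamma'}^{2/3} + \abs{\Pi'} + \abs{\Gamma'}).\]
\end{theorem}

Apply this to $\Pi$ and $\Gamma$ with $\eta = \eps/2$, noting that $N^\eta \leq n^\eps$. By Lemma \ref{lem:lower},
\[mn = O\left(\frac{m^{12/11}n^{18/11 + \eps}}{t^{15/11}} + \frac{m^{4/3}n^{4/3}}{t^{4/3}} + \frac{m^2}{t} + \frac{n^2}{t}\right).\]
One of the four terms is therefore $\Omega(mn)$. Solving for $t$ bounds it by a constant times $m^{1/15}n^{7/15 + 11\eps/15}$, $m^{1/4}n^{1/4}$, $m/n$, or $n/m$, respectively. This proves \eqref{eqn:goal-curve}, and with it Theorem \ref{thm:curves}. \qed

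\end{document}
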